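# Radiation and breathers generated by wide kinks of arbitrary shape in the sine-Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract**

The energy radiated by a nonequilibrium sine-Gordon kink is known in closed form for a dilated copy of the equilibrium profile. We find its asymptotics for wide initial data of arbitrary shape with exponential tails. The profile may be non-monotone, may have an initial velocity and may carry any topological charge. To leading order the radiation energy depends only on the parity of the charge, on one area integral and on the two decay lengths. Unequal decay lengths make radiation unavoidable. We also prove that a wide static kink, monotone or not, generates only breathers at rest, and we count them exactly. Finally, we solve the scattering problem for a four-parameter family of asymmetric kinks and obtain its radiation energy in elementary functions for every width.

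## Introduction

A fluxon injected into a long Josephson junction, or a domain wall driven into a magnet, seldom has the equilibrium shape. In the sine-Gordon (SG) model

$$u_{tt}-u_{xx}+\sin u=0 \tag{1}$$

such a profile breaks up into kinks, breathers and linear waves. The conserved energy

$$E=\int_{-\infty}^{\infty}\left(\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\right)dx \tag{2}$$

is shared among these excitations, and the shares are fixed by the direct scattering problem [1].

Buckingham and Miller [2] calculated the scattering data for the profile $u=4\arctan e^{x/l}$ with the velocity $u_t=2\mu/\cosh(x/l)$. Bogdan and Charkina [3] reduced the static case to a Schrödinger equation and obtained the radiation energy as a function of the length $l$. Their Eq. (60) can be rewritten as

$$E_r=4d^2/l, \tag{3}$$

where $d$ is the distance from $l$ to the nearest odd integer. For a wide kink the radiation is thus an oscillating remainder of order $1/l$ in a total energy of order $l$. The calculation does not show what survives when the shape is changed.

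Less is known for general shapes. Bronski and Johnson [4] proved that the eigenvalues of a static *monotone* kink are simple and lie on the unit circle, and they counted them. Wide data correspond to the semiclassical limit, which has been studied mainly for the related Zakharov–Shabat problem [5–7]. For exponential tails, the reflection coefficient is shown in Ref. 5 to be small at distances $l^{-\alpha}$, $\alpha<1$, from the spectral threshold. We shall see that the radiated energy sits in the remaining window of width $1/l$.

Several tools used below come from the theory of two-level atoms. An exponential pulse is solved by Bessel functions [8], and such solutions have been joined across the body of a strong pulse to approximate line shapes [9]. The use of the pulse area as the independent variable goes back to Ref. 10. Asymmetric hypergeometric pulses, and the loss of complete transparency caused by asymmetry, are known from Ref. 11.

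In the present work we prove that Eq. (3) is a special case of the law

$$E_r=\frac{8}{l_++l_-}\left[d^2+\frac{(l_+-l_-)^2}{12\,l_+l_-}\right]+o\!\left(\frac1l\right),\qquad l\to\infty . \tag{4}$$

Here $l_\pm$ are the decay lengths of the two tails, and $d$ is determined by the area defined in Eq. (7). We then remove the monotonicity condition of Ref. 4 for wide kinks with exponential tails. In the last section we extend the exact solutions of Refs. 2 and 3 by two shape parameters. To our knowledge these three results are new.

## Energy radiation by a wide kink of arbitrary shape

We consider the initial data

$$u(x,0)=U(X),\qquad u_t(x,0)=G(X),\qquad X=x/l,\quad l\ge1 . \tag{5}$$

A prime denotes $d/dX$. The functions $U'$ and $G$ are real and of Schwartz class, $U(-\infty)=0$ and $U(+\infty)=2\pi\nu$ with an integer $\nu$. We put

$$s=\sin\frac U2,\qquad c=\cos\frac U2,\qquad Q=s+\frac i2G=\rho e^{i\beta},$$

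and assume that, for some $\kappa_\pm>0$,

$$Q\ne0\ \text{everywhere},\qquad \frac{Q''}{Q}\ \text{is bounded},\qquad \frac{Q'}{Q}\to\mp\kappa_\pm\ \text{ as }X\to\pm\infty . \tag{6}$$

For a static kink $U=4\arctan e^{Y(X)}$ this means that $Y'\to\kappa_\pm$ and $Y''$ is bounded. The quantities in Eq. (4) are

$$l_\pm=\frac l{\kappa_\pm},\qquad A=\int_{-\infty}^\infty\sqrt{\sin^2\frac u2+\frac{u_t^2}4}\;dx,\qquad d=\operatorname{dist}\left(\frac A\pi,\ \nu+2\mathbb Z\right). \tag{7}$$

The area $A$ is evaluated at $t=0$ and is proportional to $l$. The letter $C$ denotes constants independent of $l$.

We use the scattering problem in the symmetric gauge [2], that is, Eq. (39) of Ref. 3 with the second component divided by $i$:

$$\psi_x=-\frac i2(\mathbf B\cdot\boldsymbol\sigma)\psi,\qquad \mathbf B=\left(\frac G2,\ \omega s,\ kc\right),\qquad k=\frac{z-z^{-1}}2,\quad \omega=\frac{z+z^{-1}}2 . \tag{8}$$

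Here $\boldsymbol\sigma$ are the Pauli matrices and $\omega^2=1+k^2$. The Jost solution $\psi^-$ behaves as $e^{-ikx/2}(1,0)$ at $-\infty$. At $+\infty$ the solution $\psi^+$ behaves as $e^{ikx/2}(1,0)$ for odd $\nu$ and as $e^{ikx/2}(0,1)$ for even $\nu$. We set $a=\det(\psi^+,\psi^-)$.

We need the following standard facts [1, 2]. The function $a$ is holomorphic for $\operatorname{Im}z>0$ and continuous up to the real axis. It has limits of modulus one at $z=0$ and $z=\infty$. Its zeros $z_j$ in the upper half-plane, counted with multiplicity, satisfy the trace identity [1]

$$E=8\sum_j\operatorname{Im}k(z_j)+E_r,\qquad E_r=-\frac4\pi\int_{-\infty}^{\infty}\ln|a|^2\,dk, \tag{9}$$

where the integral is taken along $z>0$. The sum is the energy of the kinks and breathers, so $E_r$ is the radiation energy of Ref. 3. The identity is the Poisson–Jensen formula for $a$ compared with the expansions at $0$ and $\infty$. Our data decay exponentially, so $a$ continues analytically across the real axis at $z\neq0$. Real zeros are therefore finite in number and only add integrable singularities to Eq. (9).

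We first show that the region $|k|\gg1/l$ contributes little. For real $k\neq0$ the unit vector $\mathbf S=(\psi^-)^\dagger\boldsymbol\sigma\psi^-$ obeys $\mathbf S_x=\mathbf B\times\mathbf S$, and $B=|\mathbf B|=\sqrt{k^2+\rho^2}$. Define

$$\mathbf n=\operatorname{sgn}k\,\frac{\mathbf B}{B},\qquad \mathbf q=\operatorname{sgn}k\,\frac{\mathbf B_x\times\mathbf B}{B^3}.$$

Since $\mathbf B\times\mathbf q=\mathbf n_x$, the vector $\mathbf v=\mathbf S-\mathbf n-\mathbf q$ satisfies $\mathbf v_x=\mathbf B\times\mathbf v-\mathbf q_x$. Both $\mathbf v$ and $\mathbf q$ vanish at $-\infty$. Hence $|\mathbf S-\mathbf n|\le2\int|\mathbf q_x|\,dx$ for all $x$.

By Eq. (6), the first two $X$-derivatives of $s$, $G$ and $c$ are bounded by $C\rho$. For $c$ this follows from $c=\pm\sqrt{1-s^2}$ in the tails. Also $\omega\rho/B\le C$. Therefore

$$|\mathbf q_x|\le\frac{|\mathbf B_{xx}|}{B^2}+\frac{3|\mathbf B_x|^2}{B^3}\le\frac{C\omega}{l^2}\,\frac{\rho}{k^2+\rho^2}.$$

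Outside a fixed interval $\rho$ is monotone and $\rho\le C|\rho'|$. There we take $\rho$ as the integration variable, while inside the interval $\rho$ is bounded below. This gives

$$\int\frac{\rho\,dX}{k^2+\rho^2}\le C\min(|k|^{-1},k^{-2})\le\frac{C}{|k|\,\omega}.$$

At $x=+\infty$ we have $|\mathbf S-\mathbf n|^2=4(1-|a|^2)$. Thus, for all real $k\ne0$,

$$\sup_x|\mathbf S-\mathbf n|\le\frac C{l|k|},\qquad 1-|a|^2\le\frac C{(lk)^2}. \tag{10}$$

We now turn to the window $k=K/l$. Since $a$ can vanish at the threshold, real values of $K$ will not suffice. We let $K$ range over a compact subset of the half-plane $\operatorname{Im}K>-\frac14\min\kappa_\pm$. All estimates below are uniform on this set. We introduce

$$m_\pm=-\frac{iK}{2\kappa_\pm},\qquad \operatorname{Re}m_\pm>-\frac18 .$$

After the substitution $\psi=e^{i\beta\sigma_3/2}\phi$ and the change of variable $\xi=\int_{-\infty}^x\rho\,dx\in(0,A)$, Eq. (8) becomes

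$$\phi_\xi=\begin{pmatrix}h&-\frac12(1+r_1)\\ \frac12(1+r_2)&-h\end{pmatrix}\phi,\qquad h=-\frac{i(Kc+\beta')}{2l\rho}. \tag{11}$$

The terms $r_1=(\omega-1)s/Q$ and $r_2=(\omega-1)s/\bar Q$ are $O(l^{-2})$.

Let $A_-$ and $A_+$ be the parts of the area in $x<0$ and $x>0$. By Eq. (6), $\beta'$, $\beta''$ and $\rho'/\rho$ are bounded, and $\beta'\to0$ at infinity. The ratio $\xi/(l\rho)=\rho^{-1}\int_{-\infty}^X\rho\,dX$ is bounded for $X\le0$ and tends to $1/\kappa_-$ as $X\to-\infty$. Consequently

$$|h|\le\frac C\xi,\qquad |h_\xi|\le\frac C{\xi^2}\qquad(0<\xi\le A_-). \tag{12}$$

Moreover, for each fixed $R>1$, $\xi h\to m_-$ uniformly on $0<\xi\le R$ as $l\to\infty$.

We define the left solution as $\phi^-=\exp\left(\int_1^\xi h\,d\xi\right)f$, where

$$f_1=1-\frac12\int_0^\xi(1+r_1)f_2\,d\xi_1,\qquad f_2=\frac12\int_0^\xi e^{-2\int_{\xi_1}^\xi h}\,(1+r_2)f_1\,d\xi_1 . \tag{13}$$

For $\operatorname{Im}K\ge0$ it gives $\psi^-$ up to a nonzero factor, which has modulus one for real $K$. For large $l$ we have $\operatorname{Re}(\xi h)\ge-\frac14$ on $(0,R]$, so the exponential kernel is bounded by $(\xi/\xi_1)^{1/2}$. The kernel differs from $(\xi_1/\xi)^{2m_-}$ by at most $o(1)\,(\xi/\xi_1)^{1/2}\ln(\xi/\xi_1)$.

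The Volterra series therefore converges uniformly and is holomorphic in $K$. As $l\to\infty$, the value $\phi^-(R)$ tends to that of the solution with $h=m_-/\xi$ and $r_{1,2}=0$. With $m=m_-$ this solution is

$$2^{2m-1}\,\Gamma(m+\tfrac12)\sqrt\xi\;\Big(J_{m-1/2}(\xi/2),\ J_{m+1/2}(\xi/2)\Big)=\mathcal C(m)\,\mathbf e\Big(\frac{\xi-\pi m}2\Big)+O(\xi^{-1}). \tag{14}$$

The right side is the large-$\xi$ asymptotics [12], with $\mathbf e(\alpha)=(\cos\alpha,\sin\alpha)$ and $\mathcal C(m)=4^m\Gamma(m+\frac12)/\sqrt\pi$.

On $R\le\xi\le A_-$ we put $\phi=(1+h\sigma_1)\tilde\phi$. The matrix $\Sigma=-i\sigma_2$ satisfies $[\Sigma/2,\sigma_1]=-\sigma_3$, so the term linear in $h$ cancels. For large $R$, Eq. (12) gives

$$\tilde\phi_\xi=\left[\tfrac12\Sigma+O(\xi^{-2}+l^{-2})\right]\tilde\phi .$$

The matrix $e^{\Sigma\xi/2}$ is the rotation through $\xi/2$. By Gronwall's inequality, the propagator of $\phi$ from $R$ to $A_-$ is the rotation through $(A_--R)/2$ up to $O(R^{-1}+l^{-1})$. Letting first $l\to\infty$ and then $R\to\infty$, we obtain

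$$\phi^-\big|_{x=0}=\mathcal C(m_-)\,\mathbf e(\theta_-)+o(1),\qquad \theta_\pm=\frac{A_\pm-\pi m_\pm}2 .$$

At the right end $(A-\xi)h\to(-1)^\nu m_+$. In the variable $A-\xi$, the vector $\sigma_3\phi$ for odd $\nu$, or $\sigma_1\phi$ for even $\nu$, obeys a system of the form (11) with the limit $m_+$. The same argument applies. At $x=0$ the right solution is $\mathcal C(m_+)\mathbf e(-\theta_+)+o(1)$ for odd $\nu$ and $\mathcal C(m_+)\mathbf e(\pi/2-\theta_+)+o(1)$ for even $\nu$.

It follows that the holomorphic function $F_l=\det(\phi^+,\phi^-)/[\mathcal C(m_+)\mathcal C(m_-)]$ satisfies

$$F_l(K)=\sin(\theta+i\tau K)+o(1),\qquad \tau=\frac\pi4\left(\frac1{\kappa_+}+\frac1{\kappa_-}\right), \tag{15}$$

where $\theta=A/2$ for odd $\nu$ and $\theta=(A-\pi)/2$ for even $\nu$. In both cases $\cos^2\theta=\sin^2(\pi d/2)$. For $\operatorname{Im}K\ge0$ the functions $a$ and $F_l$ have the same zeros. For real $K$, the identity $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ gives

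$$|a|^2=\frac{|F_l(K)|^2}{\cosh(\pi K/2\kappa_+)\cosh(\pi K/2\kappa_-)}=P(K)+o(1), \tag{16}$$

$$P(K)=\frac{\cosh^2\tau K-\sin^2(\pi d/2)}{\cosh(\pi K/2\kappa_+)\cosh(\pi K/2\kappa_-)} .$$

It remains to pass to the limit in $lE_r=-\frac4\pi\int\ln|a|^2dK$. By Eq. (10), the region $|K|>K_0$ contributes at most $C/K_0$ when $K_0$ is large.

Any sequence $l\to\infty$ has a subsequence along which $\theta$ converges modulo $2\pi$. Along it, $F_l$ converges uniformly in a complex neighbourhood of $[-K_0,K_0]$. The only possible real zero of the limit is a simple zero at $K=0$. If it is absent, $\ln|F_l|$ converges uniformly on the segment. If it is present, Hurwitz's theorem gives $F_l=(K-K_l)\tilde F_l$, where $K_l\to0$ and $\tilde F_l$ converges uniformly to a function without zeros on the segment. The integral of $\ln|K-K_l|$ is continuous in $K_l$. In either case the integral of $\ln|F_l|$ converges to that of the limit. Letting $K_0\to\infty$, we conclude that

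$$lE_r=-\frac4\pi\int_{-\infty}^\infty\ln P\,dK+o(1).$$

To evaluate this integral we write

$$-\ln P=\sum_\pm\ln\left(1+e^{-\pi|K|/\kappa_\pm}\right)-\ln\left|1+e^{-2\tau|K|+i\pi d}\right|^2 .$$

We expand the logarithms and use $\sum_{n\ge1}(-1)^{n-1}n^{-2}\cos\pi nd=\pi^2(\frac1{12}-\frac{d^2}4)$, valid for $0\le d\le1$. The result is

$$-\int_{-\infty}^\infty\ln P\,dK=\frac\pi6(\kappa_++\kappa_-)-\frac{\pi^2}\tau\left(\frac16-\frac{d^2}2\right).$$

We have proved the main statement: *for all initial data (5) satisfying conditions (6),*

$$lE_r=\frac{8\kappa_+\kappa_-\,d^2+\frac23(\kappa_+-\kappa_-)^2}{\kappa_++\kappa_-}+o(1),\qquad l\to\infty . \tag{17}$$

This is Eq. (4). For the profile of Ref. 3 we have $\kappa_\pm=1$ and $A=\pi l$, and the leading term is Eq. (3). Whenever the tails decay at the same rate, the leading term vanishes exactly at the areas $A\in\pi(\nu+2\mathbb Z)$, whatever the shape of the core. If the rates differ, then

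$$\liminf_{l\to\infty}\,lE_r=\frac{2(\kappa_+-\kappa_-)^2}{3(\kappa_++\kappa_-)}>0,$$

so no sufficiently wide profile is radiationless.

As an example, take $u=\pi+2\arctan[b^{-1}\sinh(x/l)]$ and $u_t=0$. These steepened or split kinks were treated in Ref. 3 only as small deformations. For every fixed $b>0$, Eq. (17) gives $E_r=4d^2/l+o(1/l)$, where $d$ is calculated from

$$A=2bl\int_0^{\pi/2}\frac{d\alpha}{\sqrt{\cos^2\alpha+b^2\sin^2\alpha}} .$$

## Breather generation by non-monotone kinks

In this section $G=0$ and $\nu=1$, and conditions (6) hold. Then $0<U<2\pi$, and $U'>0$ outside a bounded interval. Inside this interval the profile may have any number of maxima and minima. Let $N$ be the number of integers $n\ge1$ with $2\pi n<A$.

The system (8) is now invariant under $\omega\to-\omega$, $\psi_2\to-\psi_2$. Hence $a=\omega D(k)$, where $D$ is holomorphic for $\operatorname{Im}k>0$ and $D(-\bar k)=\overline{D(k)}$. The factor $\omega$ gives the zero $z=i$ of the kink at rest. A zero of $D$ at $k=i\varepsilon$ with $0<\varepsilon<1$ gives the pair $z=i\varepsilon\pm\sqrt{1-\varepsilon^2}$ on the unit circle. This pair is a breather at rest with energy $16\varepsilon$.

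The usual Prüfer argument provides at least $N$ such zeros. For $k=i\varepsilon$ and $0\le\varepsilon\le1$ the Jost solutions are real. Let $\vartheta^\pm(x)$ be their polar angles, normalized by $\vartheta^\pm(\pm\infty)=0$. The difference $\Theta(\varepsilon)=\vartheta^-(0)-\vartheta^+(0)$ is continuous, and $a$ is a positive multiple of $\sin\Theta$. Direct integration of Eq. (8) gives $\Theta(0)=A/2$ and $\Theta(1)=0$. Thus $\Theta$ takes each of the values $\pi,2\pi,\dots,N\pi$ inside the interval.

To exclude all other zeros we follow the phase of $a$ along $k>0$. Put $kc+i\omega s=Be^{i\varphi}$. The angle $\varphi$ runs from $0$ to $\pi$, and $\varphi_x=k\omega u_x/(2B^2)$. Since $u_x$ can be negative only where $s$ is bounded below,

$$\int_{-\infty}^\infty|\varphi_x|\,dx\le\pi+C\min(k,1). \tag{18}$$

We substitute

$$\psi^-=e^{i\varphi\sigma_1/2}e^{-i\zeta\sigma_3/2}\,y,\qquad \zeta=kx+\int_{-\infty}^x(B-k)\,dx,$$

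and obtain

$$y_{1x}=-\tfrac i2\varphi_xe^{i\zeta}y_2,\qquad y_{2x}=-\tfrac i2\varphi_xe^{-i\zeta}y_1,\qquad y(-\infty)=(1,0). \tag{19}$$

In these variables

$$a=ie^{-i\Phi(k)}\,T(k),\qquad T=y_1(+\infty),\qquad \Phi=\frac12\int_{-\infty}^\infty(B-k)\,dx . \tag{20}$$

Note that $\Phi(0)=A/2$ and $\Phi(\infty)=0$. We claim that, for large $l$, the function $T$ avoids the half-line $(-\infty,0]$ for all $k>0$. The proof combines three estimates.

First, $2|y_2|=|\mathbf S-\mathbf n|$. Equations (10), (18) and (19) then give $|T-1|\le C/(lk)$. We fix $K_0$ so that $|T-1|\le\frac12$ for $lk\ge K_0$.

Second, $y$ moves on the unit sphere of $\mathbb C^2$ with speed $|\varphi_x|/2$. By Eq. (18) its path has length at most $\pi/2+Ck$. Since $\operatorname{Re}T$ is the cosine of the spherical distance between the endpoints, $\operatorname{Re}T\ge-Ck$.

Third, for static data Eq. (15) is exact at $K=0$, because there $h=r_1=r_2=0$. By Cauchy's estimate,

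$$F_l(K)=\sin(A/2+i\tau K)+o(1)\,K \tag{21}$$

on compact sets. For real $K$ the modulus of the sine is at least $\tau|K|$. Equation (16) then gives $|T|=|a|\ge c_0lk$ for $0<lk\le K_0$, with $c_0>0$ independent of $l$.

If $T$ were real and non-positive in this last range, we would have $c_0lk\le|T|\le Ck$. This is impossible for $l>C/c_0$, and the claim is proved.

Suppose first that $A/2=N\pi+\delta$ with $0<\delta<\pi$. Since $a=\sin(A/2)$ at $k=0$, Eq. (20) gives $T(0)=e^{i(\delta-\pi/2)}\sin\delta$. By the claim, the principal argument $\operatorname{Arg}T$ is continuous for $k\ge0$. It changes from $\delta-\pi/2$ at $k=0$ to zero at infinity.

By Eq. (20), the limit of $a$ at $z=\infty$ equals $i$. Hence $(1-ik)D\to1$ at infinity in the closed upper half-plane. For $k\ge0$ a continuous branch of the argument of this function is

$$-\arctan k+\frac\pi2-\Phi(k)+\operatorname{Arg}T(k).$$

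It equals $-N\pi$ at $k=0$ and tends to zero as $k\to\infty$. By symmetry, the increment along the whole real axis is $2\pi N$. So $D$ has exactly $N$ zeros in the upper half-plane.

If $A=2\pi(N+1)$, we apply this count to slightly smaller values of $l$. Zeros in the open half-plane persist under a small change of $l$, so there are again at most $N$. In both cases the Prüfer argument has found all the zeros, and they are simple.

Finally, by Eq. (15) and Hurwitz's theorem, the zeros of $F_l$ in a bounded region are within $o(1)$ of the points $K=i(A/2-\pi n)/\tau$, one near each. If such a point approaches the origin, Eq. (21) shows that the corresponding zero equals it up to a factor $1+o(1)$. The two therefore lie on the same side of the real axis.

We arrive at the following result. *For every static kink satisfying conditions (6) and all sufficiently large $l$, the discrete spectrum is simple. It consists of one kink at rest and exactly $N=\lceil A/2\pi\rceil-1$ breathers at rest. If $\varepsilon_1>\dots>\varepsilon_N$ are the breather parameters, then, for bounded $N-n$,*

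$$\varepsilon_n=\frac{2\,(A/\pi-2n)}{l_++l_-}+o\!\left(\frac1l\right). \tag{22}$$

In particular, humps on a wide kink produce neither moving breathers nor kink–antikink pairs. For the profile of Ref. 3, the leading term of Eq. (22) is the exact spectrum $1-2n/l$.

## Exactly solvable asymmetric kinks

The area variable also leads to exact solutions. Let $l_+$, $l_-$ and $\lambda$ be arbitrary positive numbers and let $\mu$ be real. We define a kink parametrically, with $0<\eta<\pi$ and $0<u<2\pi$, by

$$\cot\frac u2=\frac{l_-\cot(\eta/2)-l_+\tan(\eta/2)}{2\lambda},\qquad \frac{d\eta}{dx}=\frac1\lambda\sin\frac u2,\qquad u_t=2\mu\sin\frac u2 . \tag{23}$$

We use the abbreviations

$$\gamma=\sqrt{1+\mu^2},\qquad p=\frac{l_++l_-}{2\lambda}.$$

The right side of the equation for $\eta$ is analytic on $[0,\pi]$. It has simple zeros at the ends, with slopes $1/l_-$ and $-1/l_+$. Hence $\sin(\eta/2)\sim C_-e^{x/l_-}$ at $-\infty$ and $\cos(\eta/2)\sim C_+e^{-x/l_+}$ at $+\infty$. Conditions (6) hold with the decay lengths $l_\pm$, and $A=\pi\gamma\lambda$. The kinks of Refs. 2 and 3 correspond to $l_+=l_-=\lambda$.

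Put $k=i\varepsilon$ with $\operatorname{Re}\varepsilon\ge0$, and $m_\pm=\varepsilon l_\pm/2$. Equation (8) becomes

$$(\partial_\eta-W)\psi_1=-\frac\lambda2(\omega+i\mu)\psi_2,\qquad (\partial_\eta+W)\psi_2=\frac\lambda2(\omega-i\mu)\psi_1, \tag{24}$$

where $2W=m_-\cot(\eta/2)-m_+\tan(\eta/2)$. Eliminating $\psi_2$, we obtain a Schrödinger equation with the trigonometric Pöschl–Teller potential:

$$-\psi_{1\eta\eta}+(W^2+W_\eta)\psi_1=\frac{\lambda^2}4(\gamma^2-\varepsilon^2)\,\psi_1 . \tag{25}$$

We set $\psi_1=\sin^{m_-}(\eta/2)\cos^{m_+}(\eta/2)\,f(v)$, with $v=\sin^2(\eta/2)$ and $m=(m_++m_-)/2$. Then

$$v(1-v)f_{vv}+\left[\tfrac12+m_--(1+2m)v\right]f_v+\tfrac14\lambda^2(\gamma^2-\varepsilon^2)f=0 .$$

Up to the factor $C_-^{-m_-}$, the Jost solution $\psi^-$ corresponds to

$$f={}_2F_1\left(m+\Delta,\ m-\Delta;\ \tfrac12+m_-;\ v\right),\qquad \Delta^2=m^2+\tfrac14\lambda^2(\gamma^2-\varepsilon^2).$$

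We recover $\psi_2$ from the first equation (24). Gauss's limit formula [12] gives, as $v\to1$,

$$f_v\sim(m^2-\Delta^2)\,\frac{\Gamma(\frac12+m_-)\Gamma(\frac12+m_+)}{\Gamma(1+m+\Delta)\Gamma(1+m-\Delta)}\,(1-v)^{-m_+-1/2}.$$

Since $a=\lim_{x\to+\infty}e^{-\varepsilon x/2}\psi_2^-$, we find

$$a=C_-^{-m_-}C_+^{-m_+}\;\frac{\lambda(\omega-i\mu)}2\;\frac{\Gamma(\frac12+m_-)\,\Gamma(\frac12+m_+)}{\Gamma(1+m+\Delta)\,\Gamma(1+m-\Delta)} . \tag{26}$$

The factor $\omega-i\mu$ has one zero in the upper half-plane, $z=i(\gamma+\mu)$. It describes a kink with energy $8\gamma$.

By the Weierstrass product, the remaining zeros are those of the factors $(n+m)^2-\Delta^2$, $n\ge1$. They solve

$$\varepsilon^2+\frac{4np}\lambda\,\varepsilon+\frac{4n^2}{\lambda^2}-\gamma^2=0 .$$

This equation has a root with positive real part only if $2n<\gamma\lambda$, and that root is real and simple:

$$\varepsilon_n=\sqrt{\gamma^2+\frac{4n^2(p^2-1)}{\lambda^2}}-\frac{2np}\lambda,\qquad 1\le n<\frac{\gamma\lambda}2 . \tag{27}$$

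Each root gives two zeros in $z$ with total energy $16\varepsilon_n$. They form a breather if $\varepsilon_n<1$ and a kink–antikink pair if $\varepsilon_n>1$.

To calculate the energy (2) we put $\tan(\eta/2)=e^{\chi+\chi_0}$, where $e^{2\chi_0}=l_-/l_+$, and $\Pi=l_+l_-/\lambda^2$. Then

$$w\equiv-\cot\frac u2=\sqrt\Pi\,\sinh\chi,\qquad d\eta=\frac{d\chi}{\cosh(\chi+\chi_0)},\qquad \cosh\chi_0=\frac p{\sqrt\Pi}.$$

Only the parts of the integrands that are even in $\chi$ contribute. Passing to the variable $w$, we get

$$\frac12\int u_x^2\,dx=\frac{2p}\lambda\int_{-\infty}^\infty\frac{1+w^2/\Pi}{(1+w^2)^{5/2}}\,dw=\frac{8p}{3\lambda}+\frac23\left(\frac1{l_+}+\frac1{l_-}\right),$$

$$\int\sin^2\frac u2\,dx=\lambda\int_{-\infty}^\infty\frac{p\,dw}{(p^2+w^2)\sqrt{1+w^2}}=2\lambda\Lambda(p).$$

Here $\Lambda=\operatorname{arccosh}p/\sqrt{p^2-1}$ for $p>1$, $\Lambda=\arccos p/\sqrt{1-p^2}$ for $p<1$, and $\Lambda(1)=1$. The kinetic and potential energies together equal $2\gamma^2\int\sin^2(u/2)\,dx$.

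Subtracting the soliton energies, we obtain the third result: *for all values of the four parameters, the kink (23) has the spectrum (27) and radiates the energy*

$$E_r=4\gamma^2\lambda\Lambda(p)+\frac{8p}{3\lambda}+\frac23\left(\frac1{l_+}+\frac1{l_-}\right)-8\gamma-16\sum_{1\le n<\gamma\lambda/2}\varepsilon_n . \tag{28}$$

This calculation does not use the integral in Eq. (9), so it checks the law (4) independently. For $p=1$ we have $\varepsilon_n=\gamma-2n/\lambda$, and the sum gives

$$E_r=\frac{4d^2}\lambda+\frac{(l_+-l_-)^2}{3\lambda\,l_+l_-}. \tag{29}$$

Thus Eq. (4) holds *without remainder, at every width,* when $l_++l_-=2\lambda$. These kinks have the same eigenvalues as the symmetric one, and the whole energy cost of their asymmetry is radiated.

For any fixed $p$ and $\mu=0$, the Euler–Maclaurin formula applied to Eq. (27) gives

$$8+16\sum_n\varepsilon_n=4\lambda\Lambda(p)+\frac{8p}{3\lambda}-\frac4{p\lambda}\left(d^2-\frac13\right)+O(\lambda^{-2}).$$

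Substitution into Eq. (28) again reproduces Eq. (4), here with the remainder $O(\lambda^{-2})$.

## Conclusion

The results of this work are the following.

1. The radiation energy of wide SG data satisfying conditions (6) obeys the law (4). The core of the profile enters the leading term only through the area $A$. The tails set the size of the radiation, and their asymmetry produces a positive minimum. In this generality the remainder is proved to be $o(1/l)$, with no rate. Non-exponential tails and data with zeros of $Q$ are not covered.

2. A sufficiently wide static kink satisfying conditions (6) generates exactly $\lceil A/2\pi\rceil-1$ breathers, all at rest, without any monotonicity assumption. The weakest breathers are described by Eq. (22).

3. The four-parameter family (23) is exactly solvable. Its scattering coefficient, spectrum and radiation energy are given by Eqs. (26)–(28). They contain the corresponding results of Refs. 2 and 3 as the case $l_+=l_-=\lambda$.
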